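\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[The $1$-gap conjecture and the Cartier index]
{The $1$-gap conjecture is equivalent to the index conjecture for strictly canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We prove that the $1$-gap conjecture for minimal log discrepancies is equivalent to Shokurov's conjecture on the Cartier index of strictly canonical singularities. We also prove that the ACC conjecture implies the index conjecture for klt pairs with minimal log discrepancy at most one.
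\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are quasi-projective over $\mathbb{C}$.

Shokurov proposed two finiteness conjectures on minimal log discrepancies in a fixed dimension. The ACC conjecture excludes strictly increasing sequences of them. The index conjecture says that their value bounds the Cartier index of the canonical divisor. Since Landi's proof of lower semicontinuity \cite{Lan26}, the ACC conjecture is the remaining input in Shokurov's approach to the termination of flips \cite{Sho04}. At the border between canonical and non-canonical singularities, the two conjectures take the following forms.

\begin{conj}[$1$-gap conjecture, {\cite[Conjecture 1.2]{Jia21}}]\label{conj:gap}
For every $n$, there is $\delta(n)>0$ such that every $(1-\delta(n))$-lc variety of dimension at most $n$ is canonical.
\end{conj}

\begin{conj}[Shokurov, cf.\ {\cite[Question 5.2]{Kaw15}}]\label{conj:index}
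For every $n$, there is an integer $r(n)$ with the following property. If $X$ is a canonical variety of dimension at most $n$ and $x\in X$ is a closed point with $\mld_x(X)=1$, then the Cartier index of $K_X$ at $x$ is at most $r(n)$.
\end{conj}

For $n=3$, Conjecture \ref{conj:index} was proved by Kawakita \cite{Kaw15}, with $r(3)=6$. Conjecture \ref{conj:gap} for $n=3$ was proved by Jiang \cite{Jia21}, and the optimal gap was found by Liu and Xiao \cite{LX21}. These proofs use the classification of terminal threefold singularities. In any dimension, Han and Liu \cite{HL22} reduced Conjecture \ref{conj:gap} to exceptionally non-canonical singularities. For other values of the minimal log discrepancy, the index conjecture is known for surface pairs \cite{CH21}, terminal threefold pairs \cite{HLL25}, toric singularities \cite{Amb09} and quotient singularities \cite{NS25}. Nakamura and Shibata \cite{NS26} showed that it is false without the klt assumption. Conjectures \ref{conj:gap} and \ref{conj:index} are open for $n\ge 4$, and to our knowledge neither was known to imply the other.

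We show that they are equivalent.

\begin{thm}[$=$ Theorem \ref{thm:equiv}]\label{thm:A}
Conjecture \ref{conj:gap} holds for all $n$ if and only if Conjecture \ref{conj:index} holds for all $n$.
\end{thm}

The method also compares the two conjectures at other values.

\begin{thm}[$=$ Theorem \ref{thm:general}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item Assume the ACC conjecture. Fix $n$, $N$ and $a\in(0,1]$. Then the Cartier index of $K_X+B$ at $x$ is bounded for $n$-dimensional klt pairs $(X,B)$ with $NB$ integral and $\mld_x(X,B)=a$.
\item Assume the index conjecture for klt varieties. Then no rational number is the limit of a strictly increasing sequence of minimal log discrepancies of klt varieties of a fixed dimension.
\end{enumerate}
\end{thm}

The main ingredient is unconditional. It says that a large Cartier index is detected by a log discrepancy of bounded size.

\begin{thm}[$=$ Theorem \ref{thm:detect}]\label{thm:C}
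Fix $n$ and $N$. There is $C$ such that the following holds for every $\epsilon>0$. If $(X,B)$ is an $n$-dimensional klt pair with $NB$ integral, and the Cartier index of $K_X+B$ at $x$ is large in terms of $n$, $N$ and $\epsilon$, then some integer-valued divisorial valuation centered at $x$ has log discrepancy in $(c,c+\epsilon)$ for an integer $c\le C$.
\end{thm}

The point is that $C$ does not depend on $\epsilon$. The klt assumption is necessary, since in the examples of \cite{NS26} all log discrepancies are integers.

Here is an outline of the proofs. Given a valuation $w$ as in Theorem \ref{thm:C}, we form its extended Rees algebra, multiply by $\mathbb{A}^{c-1}$, and divide by a cyclic group. The new coordinates cancel the integer $c$, and the small remainder pushes the minimal log discrepancy just below its original value. In the other direction, we twist an affine line by a character. This rounds a log discrepancy slightly below $1$ up to exactly $1$, and makes the index large.

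For Theorem \ref{thm:C}, we construct a toric chart spanned by lc places of a bounded complement, all with bounded log discrepancy. We then show that this chart sees the index. This step uses the quotient construction of \cite{NS26} and the theorem on Cartier divisors of \cite{OAI26}. Related results on large finite groups acting on klt singularities are due to Moraga \cite{Mor23}.

We do not prove either conjecture. Also, our proof of Theorem \ref{thm:B}(1) does not extend to $a>1$; see Remark \ref{rmk:limit}.

\section{Preliminaries}

\begin{defi}
A \emph{pair} $(X,B)$ consists of a normal variety $X$ and an effective $\Q$-divisor $B$ such that $K_X+B$ is $\Q$-Cartier. A \emph{valuation} of $X$ means $u=q\cdot\ord_E$, where $q\in\Z_{>0}$ and $E$ is a prime divisor on a resolution $f\colon Y\to X$. Its \emph{log discrepancy} is
\[
A_{X,B}(u):=q\bigl(1+\ord_E(K_Y-f^*(K_X+B))\bigr).
\]
The pair is \emph{$\epsilon$-lc} if $A_{X,B}(u)\ge\epsilon$ for all $u$. An \emph{lc place} is a valuation with log discrepancy zero. For a closed point $x$, we let $\mld_x(X,B)$ be the infimum of $A_{X,B}(u)$ over the valuations with center $x$. We omit $B$ when $B=0$. Thus a variety is canonical exactly when it is $1$-lc.
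\end{defi}

For a $\Q$-Cartier divisor $D$, we put $u(D):=q\ord_E(f^*D)$. Then
\begin{equation}\label{eq:cong}
A_{X,B}(u)\equiv -u(K_X+B)\pmod{\Z}.
\end{equation}
In particular, if $u$ has center $x$, then the denominator of $A_{X,B}(u)$ divides the Cartier index of $K_X+B$ at $x$.

\begin{rmk}\label{rmk:torus}
Let $X'\to X$ be a dominant morphism with $\mathbb{C}(X')=\mathbb{C}(X)(z_1,\dots,z_l)$. Suppose that $\mathbb{G}_m^l$ acts on $X'$ over $X$ by scaling the $z_i$. An invariant valuation $v$ of $X'$ has the form
\[
v\Bigl(\sum_\alpha g_\alpha z^\alpha\Bigr)=\min_\alpha\Bigl\{u(g_\alpha)+\sum_i\alpha_i\,v(z_i)\Bigr\},
\]
where $v(z_i)\in\Z$ and $u$ is either a valuation of $X$ or trivial. Conversely, this formula defines a valuation of $X'$ whenever $v$ is non-trivial and has a center on $X'$. Such a $v$ is monomial in the $z_i$ and a local equation of the divisor defining $u$. Hence its log discrepancy for $(X,B)\times(\mathbb{P}^1,0+\infty)^l$ is $A_{X,B}(u)$, which we take to be $0$ when $u$ is trivial.

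By equivariant log resolution, invariant valuations suffice to test $\epsilon$-log canonicity for $\epsilon\le 1$, if the boundary is invariant. The same holds in the presence of an invariant ideal. They also compute the minimal log discrepancy at a fixed point.
\end{rmk}

\begin{rmk}\label{rmk:general}
Let $X$ be affine, let $\mathfrak{a}$ be a non-zero ideal, and let $0\le c\le 1/2$ and $0<\epsilon\le 1/2$. Suppose that $A_{X,B}(u)-c\,u(\mathfrak{a})\ge\epsilon$ for all $u$. Then $(X,B+c\dv g)$ is $\epsilon$-lc for a general linear combination $g$ of generators of $\mathfrak{a}$. This is Bertini's theorem on a log resolution.
\end{rmk}

We use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{OAI26})} For every $n$ and $\epsilon>0$, there is $\tau(n,\epsilon)>0$ with the following property. If $(X,B)$ is $\epsilon$-lc with $1\le\dim X\le n$ and $x\in X$ is a closed point, then near $x$ there is an effective Cartier divisor $H\ni x$ such that $(X,B+\tau(n,\epsilon)H)$ is lc.
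\item \textup{(\cite[Theorem 1.1]{HMX14})} In a fixed dimension, the thresholds $\operatorname{lct}(X,B;M)$ satisfy the ACC when the coefficients of $B$ and $M$ lie in DCC sets.
\item \textup{(\cite[Theorem 1.8]{Bir19}, applied to the plt blow-up of \cite[Lemma 1]{Xu14})} For every $n$ and $N$, there is $N'$ with the following property. If $(X,B)$ is klt of dimension at most $n$, $NB$ is integral and $x$ is a closed point, then near $x$ there is $\Delta\ge B$ such that $(X,\Delta)$ is lc, $N'(K_X+\Delta)\sim 0$, and $x$ is an lc center of $(X,\Delta)$.
\item \textup{(\cite[Theorem 1.2, Corollary 1.4.3]{BCHM10})} Let $E$ be an exceptional prime divisor over $X$ with log discrepancy less than $1$ for some klt pair on $X$. Then there is a projective birational morphism $Y\to X$, with $Y$ $\Q$-factorial and klt, whose only exceptional divisor is $E$. Moreover, $\bigoplus_{j\ge0}\{g\in\mathcal{O}_X\mid \ord_E g\ge j\}$ is finitely generated.
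\item \textup{(\cite[Proposition 34]{dFKX17})} Let $(Y,\Delta)$ be lc, and let $V\subset Y$ be a subvariety of codimension $j$. Suppose that $V$ lies on $j$ components $S_1,\dots,S_j$ of $\lfloor\Delta\rfloor$ which are $\Q$-Cartier. Then, at the generic point of $V$, we have $\Delta=\sum S_i$, and the pair is a quotient of a simple normal crossing pair by a finite abelian group preserving each component.
\item \textup{(\cite[Theorem 4.40]{Kol13})} Let $\pi\colon(W,\Delta_W)\to(X,\Delta)$ be a dlt modification, and let $x\in X$. Any two minimal lc centers meeting $\pi^{-1}(x)$ are joined by a chain of such centers with the following property. Consecutive members $V,V'$ lie in an lc center $Z$ with $\pi(Z)=\pi(V)=\pi(V')$, and the pair $(Z,\Delta_Z)$ given by adjunction is plt with $\lfloor\Delta_Z\rfloor=V\sqcup V'$.
\end{enumerate}
\end{thm}

If $(X,B)$ is klt and $(X,\Delta)$ is lc, then (4) applies to every exceptional divisor defining an lc place of $(X,\Delta)$. Indeed, one can use the klt boundary $\theta B+(1-\theta)\Delta$ for small $\theta>0$.

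\section{Construction of the auxiliary singularities}

In this section, $(X,B)$ is a klt pair with $X=\Spec R$, and $x\in X$ is a closed point. We shrink $X$ around $x$ when necessary.

\begin{eg}[$X_D$]\label{eg:twist}
For a $\Q$-Cartier Weil divisor $D$ on $X$, put
\[
p\colon X_D:=\Spec\bigoplus_{j\ge0}\Gamma(X,\mathcal{O}_X(-jD))\,z^j\longrightarrow X.
\]
If $\widetilde X\to X$ is the index one cover of $D$, with group $\mu_r$, then $X_D=(\widetilde X\times\mathbb{A}^1)/\mu_r$. Quotients of this kind are used in \cite{NS26}. Let $T$ be the zero section, $x'\in T$ the point over $x$, and $B_D$ the preimage of $B$. Over the smooth locus of $X$, the morphism $p$ is a line bundle. Hence
\[
\dv z=T-p^*D,\qquad K_{X_D}+B_D+T=p^*(K_X+B).
\]
By Remark \ref{rmk:torus}, the invariant valuations of $X_D$ are the non-trivial $v=(u,\lambda)$, where $\lambda=v(T)\ge0$ and $\lambda\equiv u(D)\pmod\Z$. They satisfy
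\begin{equation}\label{eq:twist}
v(gz^j)=u(\dv g-jD)+j\lambda,\qquad A_{X_D,B_D}(v)=A_{X,B}(u)+\lambda.
\end{equation}
In particular, $(X_D,B_D)$ is klt. The center of $v$ is $x'$ if and only if $u$ has center $x$ and $\lambda>0$.
\end{eg}

\begin{lem}\label{lem:round}
Suppose that $B=0$. Let $S$ be a Weil divisor such that $mS$ is Cartier, and let $b\in\frac1m\Z$ satisfy $\mld_x(X)>b-\frac1m$. Suppose that there are valuations $u_1,u_2$ with center $x$ such that
\[
A_X(u_1)<b,\qquad u_1(S)\equiv b \pmod\Z,\qquad u_2(S)=\tfrac1m.
\]
Put $X':=X_{K_X+S}$. Then $\mld_{x'}(X')=b$, and the Cartier index of $K_{X'}$ at $x'$ is divisible by $m$. If $X$ is $\epsilon$-lc for some $\epsilon>1-\frac1m$, then $X'$ is canonical.
\end{lem}

\begin{proof}
By \eqref{eq:cong} and \eqref{eq:twist}, every invariant valuation $v=(u,\lambda)$ satisfies
\[
A_{X'}(v)=A_X(u)+\lambda\equiv u(S)\pmod\Z.
\]
So $A_{X'}(v)\in\frac1m\Z$. This gives $\mld_{x'}(X')\ge b$. It also gives the last assertion, since $\lambda\ge1$ when $u$ is trivial. The valuation $(u_1,\,b-A_X(u_1))$ has center $x'$ and log discrepancy $b$. Any valuation $(u_2,\lambda)$ with $\lambda>0$ has center $x'$ and log discrepancy in $\frac1m+\Z$, so $m$ divides the index.
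\end{proof}

\begin{eg}[$X(w,c,m)$]\label{eg:rees}
Let $w$ be a valuation with center $x$, and put $\mathfrak{a}_j:=\{g\in R\mid w(g)\ge j\}$. Assume that $\bigoplus_{j\ge 0}\mathfrak{a}_j$ is finitely generated. Put
\[
\mathcal{X}:=\Spec\bigoplus_{j\in\Z}\mathfrak{a}_js^{-j},\qquad
\gamma(u):=\inf_{0\ne g\in\mathfrak{m}_x}\frac{u(g)}{w(g)}.
\]
We have $\gamma(w)=1$. If $u$ has center $x$, then $\gamma(u)>0$ by finite generation.

Write $(u,k)$ for the invariant extension of $u$ that takes the value $k$ on $s$. The coordinate ring of $\mathcal{X}$ is the intersection of $R[s^{\pm1}]$ with the valuation ring of $(w,1)$, so $\mathcal{X}$ is normal. The divisor $\dv s=\Spec\operatorname{gr}_wR$ is prime, its valuation is $(w,1)$, and its complement is $X\times\mathbb{G}_m$.

Let $\mathcal{B}$ be the closure of $B\times\mathbb{G}_m$. Take $r$ and an $r$-canonical form $\omega$ generating $\mathcal{O}_X(r(K_X+B))$. The form
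\[
s^{r(1-A_{X,B}(w))}\,\omega\wedge(ds/s)^{\otimes r}
\]
has order zero along $\dv s$. Hence it generates $\mathcal{O}_{\mathcal{X}}(r(K_{\mathcal{X}}+\mathcal{B}))$.

Let $c$ and $m$ be positive integers. If $c=1$, assume that $w$ has value group $\Z$. Let $\mu_m$ act on $\mathcal{X}\times\mathbb{A}^{c-1}$ with weight one on $s$ and on the coordinates $t_1,\dots,t_{c-1}$. This action is free in codimension one. For $c\ge2$, all non-trivial stabilizers occur along $s=t_1=0$. For $c=1$, the action on $\operatorname{gr}_wR$ is faithful. We put
\[
X'=X(w,c,m):=(\mathcal{X}\times\mathbb{A}^{c-1})/\mu_m.
\]
The image $B'$ of $\mathcal{B}\times\mathbb{A}^{c-1}$ has the same coefficients as $B$, and $\dim X'=\dim X+c$.

The function field of $X'$ is $\mathbb{C}(X)(s^m,t_1/s,\dots,t_{c-1}/s)$. So the invariant valuations of $X'$ are the non-trivial $v=(u,k,\lambda_1,\dots,\lambda_{c-1})$, where $k=v(s)$ and $\lambda_i=v(t_i)$ satisfy
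\[
k\in\tfrac1m\Z,\qquad 0\le k\le\gamma(u),\qquad \lambda_i\ge0,\qquad \lambda_i\equiv k\pmod\Z.
\]
The generator above gives
\begin{equation}\label{eq:rees}
A_{X',B'}(v)=A_{X,B}(u)+k\bigl(1-A_{X,B}(w)\bigr)+\sum_{i=1}^{c-1}\lambda_i.
\end{equation}
Let $o\in X'$ be the image of the closed point defined by $s$, the $t_i$, and the $\mathfrak{a}_js^{-j}$ with $j>0$. It is a fixed point lying over $x$. If $0<k<\gamma(u)$ and all $\lambda_i>0$, then $v$ has center $o$.
\end{eg}

\begin{lem}\label{lem:lower}
Suppose that $\dim X\ge2$ and $a:=\mld_x(X,B)\le1$. Let $(X,\Delta)$ be lc with $\Delta\ge B$, and let $w$ be an lc place of $(X,\Delta)$ with center $x$. Suppose that $A_{X,B}(w)=c+\eta$, where $c\ge2$ is an integer and $0<\eta<1$. Then, for $m\gg0$, the pair $(X',B')$ with $X'=X(w,c,m)$ is klt and
\[
a-\eta\le\mld_o(X',B')<a.
\]
If $B=0$ and $X$ is canonical, then $X'$ is $(1-\eta)$-lc.
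\end{lem}

\begin{proof}
Example \ref{eg:rees} applies by Theorem \ref{thm:known}(4). Let $v=(u,k,\lambda_1,\dots,\lambda_{c-1})$ be an invariant valuation of $X'$. If $u$ is trivial, then $k=0$ and $A_{X',B'}(v)=\sum\lambda_i\ge1$.

Assume that $u$ is non-trivial. Applying $k\le\gamma(u)$ to an equation of a multiple of $\Delta-B$, we get
\[
A_{X,B}(u)\ge u(\Delta-B)\ge k\,w(\Delta-B)=k\,A_{X,B}(w).
\]
So \eqref{eq:rees} gives
\begin{equation}\label{eq:deep}
A_{X',B'}(v)\ge k.
\end{equation}
If $k<1$, then $\lambda_i\ge k$ for all $i$, and \eqref{eq:rees} also gives
\begin{equation}\label{eq:shallow}
A_{X',B'}(v)\ge A_{X,B}(u)+k(1-c-\eta)+(c-1)k=A_{X,B}(u)-k\eta.
\end{equation}
By \eqref{eq:deep} for $k>0$ and \eqref{eq:shallow} for $k=0$, the pair $(X',B')$ is klt. In all cases,
\[
A_{X',B'}(v)\ge\min\{1,\ A_{X,B}(u)-\eta\}.
\]
This proves the lower bound and the last assertion.

Finally, let $u$ compute $\mld_x(X,B)$, and take $m>1/\gamma(u)$. Then $(u,\frac1m,\dots,\frac1m)$ has center $o$ and log discrepancy $a-\eta/m$.
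\end{proof}

\begin{rmk}\label{rmk:limit}
For the valuations with $k\ge1$, we only have the estimate \eqref{eq:deep}. This is the reason for the assumption $a\le1$.
\end{rmk}

\section{Log canonical places detecting the Cartier index}

We first find lc places with bounded integral order along a given divisor.

\begin{lem}\label{lem:bounded}
For $n\ge1$ and $N\ge2$, there is $C_0=C_0(n,N)$ with the following property. Let $Y$ be a $\Q$-factorial klt variety of dimension at most $n$. Let $(Y,\Delta)$ be lc with $N(K_Y+\Delta)$ Cartier, and let $V$ be an lc center. Let $L\ge0$ be a $\Q$-divisor supported in $\Supp\Delta$, whose fractional part is supported in $\lfloor\Delta\rfloor$. Suppose that the coefficients of $L$, in lowest terms, have numerators at most $M$. Then there is an lc place $w$ with center $V$ such that $w(L)\in\Z$ and $w(L)\le C_0M$.
\end{lem}

\begin{proof}
We work near the generic point of $V$. Write $rL=\dv h$, and normalize $Y$ in $\mathbb{C}(Y)(h^{1/r})$. The ramification index $e_P$ along a prime divisor $P$ is the denominator of the coefficient of $P$ in $L$. So $e_P>1$ only if $P\subset\lfloor\Delta\rfloor$. Since $Y$ is klt and $(Y,\lfloor\Delta\rfloor)$ is lc, the pair $(Y,\sum(1-1/e_P)P)$ is klt. Hence the cover is klt.

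Composing with a canonical index one cover, we obtain $\rho\colon Y'\to Y$ with $Y'$ Gorenstein and canonical. The crepant pullback $\Delta'$ of $\Delta$ has the same coefficients as $\Delta$, and it has an lc center $V'$ dominating $V$. Locally $N\Delta'=\dv f$ for a regular function $f$. The divisor $\rho^*L$ is Cartier, and $\rho^*L\le M\dv f$.

Let $m$ be the minimum of $w'(f)$ over the lc places $w'$ of $(Y',\Delta')$ with center $V'$. It suffices to bound $m$ in terms of $n$ and $N$, because we can then restrict a minimizer to $\mathbb{C}(Y)$. On a log resolution, these lc places are the monomial valuations at the strata of the coefficient one part that dominate $V'$. So $m$ does not change when we cut by general hyperplanes. We may therefore assume that $V'$ is a closed point $y$.

Put $\mathfrak{a}:=(f)+\mathfrak{m}_y^m$ and $c:=\frac1N(1-\frac1m)$. If the center of $u$ is not $y$, then $u(\mathfrak{a})=0$ and $A_{Y'}(u)\ge1$. If it is $y$, then
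\[
A_{Y'}(u)-c\,u(\mathfrak{a})\ge A_{Y',\Delta'}(u)+\frac{u(f)}{Nm}\ge\frac1N,
\]
since either $A_{Y',\Delta'}(u)\ge\frac1N$ or $u(f)\ge m$. By Remark \ref{rmk:general}, the pair $(Y',c\dv g)$ is $\frac1N$-lc for a general $g\in\mathfrak{a}$. Theorem \ref{thm:known}(1) gives a Cartier divisor $H\ni y$ such that $(Y',c\dv g+\tau H)$ is lc near $y$, where $\tau=\tau(n,1/N)$.

On the other hand, a minimizer $w'$ satisfies $A_{Y'}(w')=m/N$, $w'(g)\ge m$ and $w'(H)>0$. Therefore
\[
\frac1N\Bigl(1-\frac1m\Bigr)\le\operatorname{lct}_y(Y',\tau H;\dv g)<\frac1N.
\]
By Theorem \ref{thm:known}(2), $m$ is bounded.
\end{proof}

The next lemma bounds the index in terms of the denominators seen by lc places.

\begin{lem}\label{lem:free}
Let $(X,B)$ be a klt pair of dimension at most $n$, and let $N\ge2$ be an integer with $NB$ integral. Let $\Delta\ge B$ be such that $(X,\Delta)$ is lc, $N(K_X+\Delta)\sim0$, and a closed point $x$ is an lc center. Put $D:=N(\Delta-B)$. Suppose that $e\in\Z_{>0}$ satisfies $e\,u(D)\in\Z$ for every lc place $u$ of $(X,\Delta)$. Then the Cartier index $r$ of $D$ at $x$ is bounded in terms of $n$, $N$ and $e$.
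\end{lem}

\begin{proof}
We may assume that $X$ is affine and $rD$ is principal. Fix an lc place $u_0$ with center $x$ and an integer $m\ge r\,u_0(D)$. On the variety $X_D$ of Example \ref{eg:twist}, consider the invariant ideal
\[
\mathfrak{b}:=\mathcal{O}_{X_D}(-r\,p^*D)+\mathcal{O}_{X_D}(-rm\,T).
\]
For an invariant valuation $v=(u,\lambda)$, put
\[
\alpha(v):=A_{X_D,B_D}(v)-\frac{v(\mathfrak{b})}{Nr}
=A_{X,B}(u)+\lambda-\frac1N\min\{u(D),m\lambda\}.
\]

We claim that $\alpha(v)\ge\frac1{Ne}$. Note that $A_{X,B}(u)=A_{X,\Delta}(u)+u(D)/N$ and $A_{X,\Delta}(u)\in\frac1N\Z$. If $\lambda=0$, then $u(D)\in\Z$, so $\alpha(v)=A_{X,B}(u)$ is a positive element of $\frac1N\Z$. If $\lambda>0$, then $\alpha(v)\ge A_{X,\Delta}(u)+\lambda$. Either the first term is at least $\frac1N$, or $u$ is trivial or an lc place. In the latter case $\lambda\in\frac1e\Z$. This proves the claim.

By Remarks \ref{rmk:torus} and \ref{rmk:general} and Theorem \ref{thm:known}(1), there are $g\in\mathfrak{b}$ and a Cartier divisor $H\ni x'$ such that $(X_D,B_D+\frac1{Nr}\dv g+\tau H)$ is lc near $x'$. Here $\tau=\tau(n+1,\frac1{Ne})$. The valuation $v_0:=(ru_0,1)$ has center $x'$ and $\alpha(v_0)=1$. Hence $\tau\,v_0(H)\le1$.

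It remains to bound $v_0(\mathfrak{m}_{x'})$ from below. Let $hz^j\in\mathfrak{m}_{x'}$ be non-zero and homogeneous. By \eqref{eq:twist},
\[
v_0(hz^j)=r\,u_0(\dv h-jD)+j.
\]
If $j\ge r$, this is at least $r$. If $j<r$, then the effective divisor $\dv h-jD$ passes through $x$. Indeed, $h\in\mathfrak{m}_x$ when $j=0$, and the divisor is not Cartier at $x$ when $0<j<r$. So $u_0(\dv h-jD)$ is a positive element of $\frac1e\Z$. Thus $v_0(H)\ge r/e$, and $r\le e/\tau$.
\end{proof}

We now show that all minimal lc centers see the same denominator.

\begin{lem}\label{lem:link}
Let $(X,\Delta)$ be lc, let a closed point $x$ be an lc center, and let $D$ be a $\Q$-Cartier Weil divisor. Let $\pi\colon(W,\Delta_W)\to(X,\Delta)$ be a dlt modification. For an lc center $V\subset W$, let $e(V)$ be the least common denominator of the coefficients of $\pi^*D$ along the components of $\lfloor\Delta_W\rfloor$ containing $V$. Then $e(V)$ is the same for all minimal lc centers $V$ meeting $\pi^{-1}(x)$.
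\end{lem}

\begin{proof}
Some minimal lc center lies in $\pi^{-1}(x)$. By Theorem \ref{thm:known}(6), it suffices to compare $V$ and $V'$ when $(Z,\Delta_Z)$ is a plt lc center in $\pi^{-1}(x)$ with $\lfloor\Delta_Z\rfloor=V\sqcup V'$. Here $Z$ is projective and $K_Z+\Delta_Z\sim_\Q0$.

We first find a projective curve $\ell$ in the smooth locus of $Z$ such that $V\cdot\ell=V'\cdot\ell=1$ and $\ell$ meets no other component of $\Delta_Z$. This is the standard argument for $\mathbb{P}^1$-links, cf.\ \cite[Proposition 4.37]{Kol13}. Take a small $\Q$-factorialization of $Z$, and run an MMP for the klt pair with boundary $\Delta_Z-\frac12(V+V')$. It ends with a Mori fiber space by \cite[Corollary 1.3.3]{BCHM10}. Every step is $(V+V')$-positive and crepant for $K_Z+\Delta_Z$.

As long as $V$ and $V'$ are disjoint, neither can be contracted. They remain disjoint after each step, since otherwise there would be a third prime divisor with log discrepancy zero. On the Mori fiber space, one of them, say $V$, is relatively ample. Then $V'$ contains no contracted curve, so it is finite over the base. Hence the general fiber $\ell$ is $\mathbb{P}^1$, and both $V$ and $V'$ meet it. The boundary has degree $2$ on $\ell$, which gives the required intersection numbers. Since $\ell$ avoids any given closed subset of codimension two, it lifts to the smooth locus of $Z$.

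Let $S_1,\dots,S_l$ be the components of $\lfloor\Delta_W\rfloor$ containing $Z$. Let $S$ and $S'$ be the remaining components containing $V$ and $V'$, respectively. Let $Z_i$ be the component of $S_1\cap\dots\cap S_i$ containing $Z$, with the dlt boundary $\Delta_i$ given by adjunction. Thus $Z_0=W$ and $Z_l=Z$. Put $L_0:=e(V)\pi^*D$. We construct $\Q$-divisors $L_i\sim_\Q L_0|_{Z_i}$ with two properties:
\begin{itemize}
\item the fractional part of $L_i$ is supported in $\Supp\Delta_i$;
\item for each component $F\not\supset Z_i$ of $\lfloor\Delta_W\rfloor$, the coefficients of $L_i$ along $F\cap Z_i$ are congruent modulo $\Z$ to the coefficient of $L_0$ along $F$.
\end{itemize}

These hold for $i=0$. Given $L_i$ with $i<l$, its coefficient along $Z_{i+1}$ is an integer, because $S_{i+1}\supset V$. We remove this coefficient by adding a principal divisor, and let $L_{i+1}$ be the restriction to $Z_{i+1}$. At a codimension one point of $Z_{i+1}$ outside $\Supp\Delta_{i+1}$, the different vanishes. So $Z_i$ is smooth there, and no other component of $\Delta_i$ passes through that point. This gives the first property. The second holds because $(Z_i,\Delta_i)$ is simple normal crossing at the generic points of its lc centers.

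Now $L_l\cdot\ell=0$, so the coefficients of $L_0$ along $S$ and $S'$ have an integral sum. The first is an integer, hence so is the second. Thus $e(V')$ divides $e(V)$, and the lemma follows by symmetry.
\end{proof}

\begin{thm}\label{thm:detect}
For positive integers $n$ and $N$, there is an integer $C=C(n,N)$ such that, for every $\epsilon\in(0,1)$, there is $r_0$ with the following property. Let $(X,B)$ be a klt pair of dimension at most $n$ with $NB$ integral. Suppose that the Cartier index of $K_X+B$ at a closed point $x$ exceeds $r_0$. Then $\dim X\ge 2$, and near $x$ there are an lc pair $(X,\Delta)$ with $\Delta\ge B$ and an lc place $w$ of $(X,\Delta)$ with center $x$ such that
\[
c<A_{X,B}(w)<c+\epsilon\quad\text{for an integer } c \text{ with } 2\le c\le C.
\]
\end{thm}

\begin{proof}
On a curve the index divides $N$, so we may assume that $\dim X\ge2$. Take $\Delta$ as in Theorem \ref{thm:known}(3). After replacing $N$ by a multiple depending only on $n$ and $N$, we have $N\ge2$ and $N(K_X+\Delta)\sim0$. Put $D:=N(\Delta-B)\sim-N(K_X+B)$. Every lc place $u$ of $(X,\Delta)$ satisfies $u(D)=NA_{X,B}(u)>0$.

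\smallskip
\noindent\emph{Step 1. A toric chart with bounded edges.}
We construct projective birational morphisms $\pi_j\colon Y_j\to X$, with crepant boundaries $\Delta_j$, such that:
\begin{itemize}
\item $Y_j$ is $\Q$-factorial and klt, and its exceptional divisors $S_1,\dots,S_j$ have coefficient one in $\Delta_j$;
\item there are valuations $w_i\in\Z_{>0}\cdot\ord_{S_i}$ such that $w_i(D)$ is an integer at most $M_j$, where $M_j\ge N$ depends only on $j$, $n$ and $N$;
\item there is a minimal lc center $V_j\subset\pi_j^{-1}(x)\cap S_1\cap\dots\cap S_j$.
\end{itemize}
Let $Y_0$ be a small $\Q$-factorialization. Then $V_0$ exists because $x$ is an lc center, and $\codim V_0\ge2$.

Suppose that $Y_j$ is given and $\codim V_j>j$. The numerator of the coefficient of $\pi_j^*D$ along $S_i$ divides $w_i(D)$, and the other coefficients are integers at most $N$. So Lemma \ref{lem:bounded} gives an lc place $w_{j+1}$ with center $V_j$ such that $w_{j+1}(D)$ is an integer at most $C_0M_j$. Let $Y_{j+1}\to Y_j$ extract the corresponding divisor $S_{j+1}$. As $Y_j$ is $\Q$-factorial, this morphism is an isomorphism outside $V_j$, and the preimage of $V_j$ is $S_{j+1}$.

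A component of $S_1\cap\dots\cap S_j\subset Y_j$ containing $V_j$ has codimension at most $j$, so it is strictly larger than $V_j$. (For $j=0$, this component is $Y_0$.) Its strict transform meets $S_{j+1}$. Hence $S_1\cap\dots\cap S_{j+1}\subset Y_{j+1}$ is non-empty. It is a union of lc centers, and we choose a minimal lc center $V_{j+1}$ in it.

By Theorem \ref{thm:known}(5), we always have $j\le\codim V_j$. So the process stops at some $j\le n$ with $\codim V_j=j$, and $(Y_j,\Delta_j)$ is then toric at the generic point of $V_j$. The lc places whose centers contain $V_j$ are the non-zero points of a lattice $\Lambda$ in the simplicial cone spanned by $w_1,\dots,w_j$. The function $u\mapsto u(D)$ is linear on this cone, since $\pi_j^*D$ is supported in $\Supp\Delta_j$. We extend it linearly, and define $e\in\Z_{>0}$ by
\[
\Z+\{u(D)\mid u\in\Lambda\}=\tfrac1e\Z.
\]

\noindent\emph{Step 2. The integer $e$ is large.}
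Let $W\to Y_j$ be a dlt modification of $(Y_j,\Delta_j)$. The composite $\pi\colon W\to X$ is a dlt modification of $(X,\Delta)$. Shrink $X$ so that every lc center of $(W,\Delta_W)$ meets $\pi^{-1}(x)$.

Since $V_j$ is minimal, some minimal lc center $V\subset W$ maps onto $V_j$. The components of $\lfloor\Delta_W\rfloor$ containing $V$ define points of $\Lambda$, so $e(V)$ divides $e$. Every component of $\lfloor\Delta_W\rfloor$ contains a minimal lc center. Hence $e\,\pi^*D$ is integral by Lemma \ref{lem:link}. As $W$ is smooth at the generic points of its lc centers, we get $e\,u(D)\in\Z$ for every lc place $u$.

By Lemma \ref{lem:free}, the index of $K_X+B$ at $x$ is bounded in terms of $n$, $N$ and $e$. So we can choose $r_0$ such that $e>1/\epsilon$.

\smallskip
\noindent\emph{Step 3. The choice of $w$.}
Take $u\in\Lambda$ with $u(D)\equiv\frac1e\pmod\Z$. Since each $w_i(D)$ is an integer, we may translate $u$ by the $w_i$ and assume that $u=\sum\theta_iw_i$ with $0<\theta_i\le1$. Then $w:=N(u+2w_1)$ is an lc place with center $x$, and
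\[
A_{X,B}(w)=u(D)+2w_1(D)=c+\tfrac1e
\]
for an integer $c$ with $2\le c\le(n+2)M_j$. This bound does not depend on $\epsilon$.
\end{proof}

\section{Comparison of the conjectures}

\begin{thm}\label{thm:equiv}
Let $C(n,N)$ be as in Theorem \ref{thm:detect}.
\begin{enumerate}
\item Conjecture \ref{conj:gap} for $n+C(n,1)$ implies Conjecture \ref{conj:index} for $n$.
\item Conjecture \ref{conj:index} for $n+2$ implies Conjecture \ref{conj:gap} for $n$, with any positive $\delta(n)<1/(r(n+2)+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $\epsilon:=\delta(n+C(n,1))$, which we may assume to be less than $1$. Let $r_0$ be given by Theorem \ref{thm:detect} for $N=1$. Suppose that $X$ is canonical of dimension at most $n$, that $\mld_x(X)=1$, and that the index at $x$ exceeds $r_0$. Theorem \ref{thm:detect} and Lemma \ref{lem:lower} give a variety of dimension at most $n+C(n,1)$ which is $(1-\epsilon)$-lc and not canonical. This contradicts Conjecture \ref{conj:gap}.

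(2) Put $m:=r(n+2)+1$, and let $0<\delta<1/m$. Suppose that $X$ has dimension at most $n$, is $(1-\delta)$-lc, and is not canonical. Take $w=\ord_E$ with $A_X(w)=1-\eta$, where $0<\eta\le\delta$. After cutting by general hyperplanes and shrinking, we may assume that $X$ is affine and the center of $w$ is a closed point.

By Theorem \ref{thm:known}(4), the variety $X_1:=X(w,1,2m)$ is defined. By \eqref{eq:rees},
\[
A_{X_1}(u,k)=A_X(u)+k\eta.
\]
Here $u$ is non-trivial, since otherwise $k=0$. So $X_1$ is $(1-\delta)$-lc.

Let $S$ be twice the image of the prime divisor $\dv s$. Then $mS=\dv(s^{2m})$ is Cartier, and $(u,k)(S)=2k$. The valuations $u_1:=(w,\frac12)$ and $u_2:=(w,\frac1{2m})$ have center $o$, and
\[
A_{X_1}(u_1)=1-\tfrac\eta2,\qquad u_1(S)=1,\qquad u_2(S)=\tfrac1m.
\]
We apply Lemma \ref{lem:round} to $o\in X_1$ with $b=1$. It gives a canonical variety $X'$ of dimension at most $n+2$ and a closed point $x'$ such that $\mld_{x'}(X')=1$ and the index at $x'$ is at least $m$. This contradicts Conjecture \ref{conj:index}.
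\end{proof}

\begin{thm}\label{thm:general}
Let $n$ and $N$ be positive integers.
\begin{enumerate}
\item Let $a\in(0,1]$. Suppose that, for some $\epsilon\in(0,1)$, no klt pair $(X',B')$ of dimension at most $n+C(n,N)$ with $NB'$ integral has a minimal log discrepancy in $(a-\epsilon,a)$. Then the Cartier index of $K_X+B$ at $x$ is bounded for the $n$-dimensional klt pairs with $NB$ integral and $\mld_x(X,B)=a$.
\item Let $a>0$ be rational. Suppose that the Cartier index is bounded for the $(n+3)$-dimensional klt singularities with minimal log discrepancy $a+1$. Then, for some $\epsilon>0$, no $n$-dimensional klt variety has a minimal log discrepancy in $(a-\epsilon,a)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that the index exceeds the number $r_0$ of Theorem \ref{thm:detect}. That theorem and Lemma \ref{lem:lower} then give a pair $(X',B')$ excluded by the hypothesis.

(2) Take an integer $m$ larger than the bound on the index, with $ma\in\Z$. Suppose that $X$ is klt of dimension $n$ and $a-\frac1m<\mld_x(X)<a$. Let $u$ compute $\mld_x(X)$.

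Let $0\in Q$ be the toric surface singularity $\frac1{2m}(1,-1)$, and put $X_1:=X\times Q$. By Remark \ref{rmk:torus}, we have $\mld_{(x,0)}(X_1)=\mld_x(X)+1$. This value is attained by the extension $(u,k,1-k)$ of $u$ with weights $k$ and $1-k$ on the orbifold coordinates of $Q$, for every $k\in\frac1{2m}\Z\cap(0,1)$.

Let $S$ be twice the divisor of the first orbifold coordinate. Then $mS$ is Cartier, and $(u,k,1-k)(S)=2k$. Let $u_1$ be such a valuation with $2k\equiv a\pmod\Z$, and let $u_2$ be the one with $k=\frac1{2m}$. Lemma \ref{lem:round} with $b=a+1$ gives an $(n+3)$-dimensional klt singularity with minimal log discrepancy $a+1$ and index at least $m$. This is a contradiction, so we can take $\epsilon=1/m$.
\end{proof}

\end{document}
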